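# Projective spaces are the only toric manifolds with positive second Chern character

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth projective toric variety with positive second Chern character is a projective space. This settles the toric 2-Fano conjecture of Sano, Sato and Suyama in all dimensions, without the Fano hypothesis. We also determine the structure of all smooth projective toric varieties with nef second Chern character. The proof combines a comparison of cones modulo a centered primitive collection with the Hodge index theorem.

## 1. Introduction

We work over an algebraically closed field of any characteristic. A *toric manifold* is a smooth projective toric variety, and $\rho$ denotes the Picard number. A codimension-two class is *positive* (resp. *nef*) if its degree on every surface is positive (resp. nonnegative). Following de Jong and Starr [dJS], one studies Fano manifolds for which $\mathrm{ch}_2=\frac12(c_1^2-2c_2)$ is positive. These are called *2-Fano*.

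**Conjecture** (Sano–Sato–Suyama [SSS, Conjecture 4.3]; also [A+, Conjecture 1.1]). The only toric 2-Fano manifolds are projective spaces.

### Previous results

Let $X$ be a toric manifold of dimension $n$ with $\mathrm{ch}_2(X)$ positive. It was known that $X\cong\mathbb P^n$ in the following cases.

- $X$ is Fano and $n\le 8$. This was checked by computer in [SSS], after work of Nobili [No] and Sato [S1] for $n=4$.
- $n=3$ (Shrieve [Sh]).
- $X$ has an extremal contraction of fibre type (Sato [S2]).
- $\rho(X)\le3$ (Sato–Suyama [SS]).
- $X$ is Fano and $m(X)\in\{1,n-2,n-1,n\}$ (Araujo, Beheshti, Castravet, Jabbusch, Makarova, Mazzon and Viswanathan [A+]). Here $m(X)+1$ is the least size of a centered primitive collection, defined in Section 2. We also recall a sequel by these authors on $m(X)=2$, for which we have no reference.

Suppose only that $\mathrm{ch}_2(X)$ is nef. Sato [S2] showed that an extremal contraction of fibre type, *if one exists*, is a $\mathbb P^1$-bundle or a product projection. Sato and Suyama [SS] showed that one exists when $\rho(X)=3$.

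### New results

**Theorem A.** Let $X$ be a toric manifold of dimension $n\ge2$. If $\mathrm{ch}_2(X)\cdot S>0$ for every torus-invariant surface $S$, then $X\cong\mathbb P^n$. In particular, the conjecture holds.

**Theorem B.** Let $X$ be a toric manifold.

1. If $\mathrm{ch}_2(X)$ is nef, then every centered primitive collection $\{x_0,\dots,x_m\}$ is disjoint from all other primitive collections. It makes $X$ a $\mathbb P^m$-bundle over a toric manifold $Z$, and $X\cong\mathbb P^m\times Z$ if $m\ge2$.
2. The class $\mathrm{ch}_2(X)$ is nef if and only if $X$ is a product of projective spaces, or $X\cong\mathbb P_Z(\mathcal O\oplus L)$ for a toric manifold $Z$ and a line bundle $L$ such that $\mathrm{ch}_2(Z)+\frac12c_1(L)^2$ is nef.

Every toric manifold $Z$ occurs in (2): take $L$ to be a high multiple of an ample line bundle.

**Theorem C.** A toric Fano $n$-fold with nef $\mathrm{ch}_2$ has $\rho\le 3n/2$.

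For general toric Fano manifolds, the sharp bound is Casagrande's $\rho\le2n$ [C]. We do not claim that Theorem C is sharp.

### The method

A *special facet* of a Fano polytope, in the sense of Øbro [Ø], is a facet whose cone contains the sum of the vertices. Assarf and Nill [AN] use the coordinates given by such a facet, compare several special facets, and show that a small numerical defect forces the polytope to split.

Our argument resembles this scheme, but works modulo the span of a centered primitive collection of size $m+1$ and allows any vector in place of the vertex sum. Each vector then has $m+1$ special cones. Comparing them gives nonnegative defects, whose vanishing makes $X$ a projective bundle.

The idea of testing $\mathrm{ch}_2$ on ruled surfaces attached to a centered primitive collection comes from [A+], where the strategy is to modify $X$ birationally first. We instead add up $\binom{m+1}2$ such surfaces on $X$ itself. The terms of unknown sign then combine into the defects. Theorem C follows by inserting Theorem B into a sharpened form of the vertex count of [AN].

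## 2. Preliminaries

See [CLS] for standard toric geometry. Let $X$ have fan $\Sigma$ in $N_{\mathbb R}$, where $N\cong\mathbb Z^n$. Let $G$ be the set of primitive ray generators, and let $D_x$ be the divisor of $x\in G$. Then

$$2\,\mathrm{ch}_2(X)=\sum_{x\in G}D_x^2 .$$

Every $w\in N_{\mathbb R}$ has a unique *expansion* $w=\sum_{x\in G}\varphi_x(w)\,x$ with nonnegative coefficients whose support spans a cone of $\Sigma$. Under a toric morphism to $X$, the pullback of $D_x$ has coefficient $\varphi_x(r)$ along a ray whose primitive generator maps to $r$.

A *primitive collection* is a minimal subset of $G$ that does not span a cone of $\Sigma$. It is *centered* if its elements sum to zero. We use four known facts.

**(F1)** Every toric manifold of positive dimension has a centered primitive collection [B, Proposition 3.2].

**(F2)** Suppose a centered primitive collection $\{x_0,\dots,x_m\}$ is disjoint from all other primitive collections. Then $X$ is the projectivization of a sum of $m+1$ line bundles on a toric manifold $Z$. The $D_{x_k}$ are the coordinate hyperplane subbundles, and the other $D_y$ are pulled back from $Z$ [B, Proposition 4.1].

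**(F3)** Every effective cycle on $X$ is rationally equivalent to an effective torus-invariant cycle [FMSS]. Since $X$ is projective, positivity and nefness can therefore be tested on invariant surfaces.

**(F4)** Let $S$ be an integral projective surface, and let $\Phi$ be a fibre of a surjective morphism $S\to\mathbb P^1$. If $D$ is a Cartier divisor with $D\cdot\Phi=0$, then $D^2\le0$. This is the Hodge index theorem on a resolution of $S$, since $\Phi^2=0$ and $\Phi$ is not numerically trivial.

## 3. Relative special cones

Fix a centered primitive collection $P=\{x_0,\dots,x_m\}$. Let $H$ be its real span, and let $\sigma_i\in\Sigma$ be the cone on $P\setminus\{x_i\}$. Each set $P\setminus\{x_i\}$ is a basis of $N\cap H$. The $\sigma_i$ cover $H$ and are the maximal cones of a fan of $\mathbb P^m$.

**Definition.** Let $v\in N_{\mathbb R}$. A maximal cone $\sigma\in\Sigma$ is *$(v,i)$-special* if $\sigma_i\subset\sigma$ and $v\in\sigma+H$.

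Such a cone exists, because the cones containing $\sigma_i$ project to a complete fan in $N_{\mathbb R}/H$. It does not contain $x_i$. In the basis given by its generators, write

$$v=p_i(v)-\sum_{k\ne i}a_{ki}(v)\,x_k, \tag{1}$$

where $p_i(v)$ is a nonnegative combination of the generators of $\sigma$ outside $P$. For $t\gg0$,

$$v-tx_i=p_i(v)+\sum_{k\neq i}\bigl(t-a_{ki}(v)\bigr)x_k$$

is an expansion. Hence $p_i(v)$ and $a_{ki}(v)$ do not depend on the choice of $\sigma$. They are integral when $v\in N$.

For $i\ne j$, define the *defect*

$$d_{ij}(v)=a_{ij}(v)+a_{ji}(v).$$

It is positively homogeneous in $v$. Adding $\sum_k t_kx_k$ to $v$ changes $a_{ki}(v)$ by $t_i-t_k$, so $d_{ij}(v)$ depends only on $v$ modulo $H$.

**Lemma 1.** We have $d_{ij}(v)\ge0$. If $d_{ij}(v)=0$, then $p_i(v)=p_j(v)$.

*Proof.* We omit the argument $v$. Suppose $d_{ij}\le0$. For $t\gg0$, put

$$w=v+a_{ji}x_j+t\sum_{k\ne i,j}x_k .$$

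Applying (1) for $i$ and for $j$, and using $\sum_k x_k=0$, gives

$$w=p_i+\sum_{k\ne i,j}(t-a_{ki})x_k$$

and

$$w=p_j-d_{ij}x_i+\sum_{k\ne i,j}(t-a_{kj}-a_{ji})x_k .$$

These are nonnegative combinations of the generators of a $(v,i)$-special cone and a $(v,j)$-special cone, respectively. So both are the expansion of $w$. Comparing them gives $d_{ij}=0$ and $p_i=p_j$. ∎

**Lemma 2.** If $d_{ij}(v)=0$ for all $v\in N$ and all $i\ne j$, then $P$ is disjoint from every other primitive collection.

*Proof.* Let $T\subset G\setminus P$ span a cone of $\Sigma$, and let $v$ be the sum of the elements of $T$. By Lemma 1, all the $p_i(v)$ equal one vector $p$.

The vector $v-p$ lies in $H$, hence in some $\sigma_i$. Thus $p$ and $v-p$ both lie in a $(v,i)$-special cone, and the expansion of $v$ is the sum of their expansions. The expansion of $v$ involves no element of $P$, so $v=p$.

It follows that, for every $j$, a $(v,j)$-special cone contains $v$ and therefore contains $T$. So $T\cup(P\setminus\{x_j\})$ spans a cone of $\Sigma$ for every $j$.

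Suppose a primitive collection $Q\ne P$ meets $P$. By minimality of $Q$, the set $T=Q\setminus P$ spans a cone, and some $x_j$ is not in $Q$. Then $Q\subset T\cup(P\setminus\{x_j\})$ spans a cone, a contradiction. ∎

## 4. The main inequality

**Proposition 3.** Suppose $m<n$, and let $v\in N$ have primitive image in $N/(N\cap H)$. Put

$$\Delta(v)=\sum_{i<j}\bigl(d_{ij}(v)+d_{ij}(-v)\bigr).$$

There is a nonzero effective 2-cycle $\Gamma$ on $X$ such that

$$\mathrm{ch}_2(X)\cdot\Gamma\ \le\ -\frac{3m+1}{8}\,\Delta(v)\ \le\ 0 .$$

*Proof.* Set

$$\alpha_{ki}=a_{ki}(v)+a_{ki}(-v),\qquad \delta_{ij}=\alpha_{ij}+\alpha_{ji}.$$

Then $\delta_{ij}=d_{ij}(v)+d_{ij}(-v)\ge0$ by Lemma 1, and

$$\Delta(v)=\sum_{i<j}\delta_{ij}=\sum_{(k,i):\,k\ne i}\alpha_{ki}. \tag{2}$$

**Step 1: the surfaces.** Let $W=H\oplus\mathbb Rv$, so that $N\cap W=(N\cap H)\oplus\mathbb Zv$. The cones $\sigma\cap W$, for $\sigma\in\Sigma$, form a complete fan in $W$. Let $Y$ be its toric variety, which has dimension $m+1$ and may be singular. Let $f\colon Y\to X$ be the induced morphism. A strictly convex support function on $\Sigma$ restricts to a strictly convex one on this fan. So $Y$ is projective and $f$ is finite.

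Let $\sigma\in\Sigma$ be spanned by $I\cup T$, with $I\subset P$ and $T\subset G\setminus P$. Since $I\subset W$,

$$\sigma\cap W=\operatorname{cone}(I)\oplus\bigl(\operatorname{cone}(T)\cap W\bigr). \tag{3}$$

Every $\varphi_{x_k}$ vanishes on the second summand. Hence the Cartier divisor $E_k=f^*D_{x_k}$ is exactly the prime divisor of $Y$ given by the ray through $x_k$.

The splitting (3) is compatible with the lattice. Indeed, extend $I\cup T$ to a basis of $N$, and let $N'$ be generated by the basis vectors outside $I$. Then $N\cap W=\mathbb ZI\oplus(N'\cap W)$. The affine chart of $\sigma\cap W$ is therefore the product of $\mathbb A^{I}$ and a toric variety, and the $E_k$ meeting it are the coordinate hyperplanes of $\mathbb A^I$.

Consequently $E_0\cap\dots\cap E_m=\emptyset$, while any smaller family of the $E_k$ meets properly, with multiplicity one, in an orbit closure. Define irreducible surfaces and curves by

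$$S_{ij}=\bigcap_{k\ne i,j}E_k,\qquad C_i=\bigcap_{k\ne i}E_k,$$

with $S_{01}=Y$ if $m=1$. Then

$$E_j\cdot S_{ij}=C_i,\qquad E_i\cdot S_{ij}=C_j,\qquad E_i\cdot E_j\cdot S_{ij}=0. \tag{4}$$

Put $\Gamma=\sum_{i<j}f_*[S_{ij}]$. This cycle is effective, and it is nonzero because $f$ is finite.

**Step 2: degrees on $C_i$.** Apply (3) to a $(\pm v,i)$-special cone. The second summand is a strongly convex cone that injects into the line $W/H$ and contains $p_i(\pm v)\neq0$. So it is the ray through $p_i(\pm v)$.

The two maximal cones of the fan of $Y$ containing the wall $\sigma_i$ are thus $\sigma_i+\mathbb R_{\ge0}\,p_i(\pm v)$. They are smooth, since $p_i(\pm v)\equiv\pm v$ modulo $N\cap H$. By (1), the wall relation is

$$p_i(v)+p_i(-v)-\sum_{k\ne i}\alpha_{ki}x_k=0 .$$

Its coefficients are the degrees of the corresponding divisors on $C_i$. Hence

$$E_k\cdot C_i=-\alpha_{ki}\qquad(k\ne i). \tag{5}$$

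**Step 3: the ruling.** The hyperplane $H\subset W$ is a union of cones of the fan of $Y$, so each cone lies on one side of $H$. Therefore $W\to W/H$ induces a morphism $Y\to\mathbb P^1$.

The preimage of $\mathbb G_m$ is $\mathbb P^m\times\mathbb G_m$, and the $E_k$ restrict there to the coordinate hyperplanes. For $y\in G\setminus P$, the function $\varphi_y$ vanishes on $H$, so $f^*D_y$ misses this open set. A general fibre $\Phi$ of $S_{ij}\to\mathbb P^1$ is a coordinate line in $\mathbb P^m$. Thus

$$E_k\cdot\Phi=1\quad(0\le k\le m),\qquad f^*D_y\cdot\Phi=0\quad(y\notin P). \tag{6}$$

**Step 4: the estimate on one surface.** In this step all products are taken on $S_{ij}$. By (6) and (F4),

$$(f^*D_y)^2\le0\qquad(y\notin P).$$

By (4) and (5),

$$E_i^2+E_j^2=-\alpha_{ij}-\alpha_{ji}=-\delta_{ij}.$$

For $k\ne i,j$, the divisor $2E_k-E_i-E_j$ has degree zero on $\Phi$. So (F4), (4) and (5) give

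$$0\ge(2E_k-E_i-E_j)^2=4E_k^2+4\alpha_{ki}+4\alpha_{kj}-\delta_{ij}.$$

That is, $E_k^2\le\frac14\delta_{ij}-\alpha_{ki}-\alpha_{kj}$. There are $m-1$ such indices $k$. Adding all these estimates and using the projection formula, we obtain

$$2\,\mathrm{ch}_2(X)\cdot f_*[S_{ij}]\le\frac{m-5}{4}\,\delta_{ij}-\sum_{k\ne i,j}(\alpha_{ki}+\alpha_{kj}). \tag{7}$$

**Step 5: summation.** Sum (7) over all unordered pairs $\{i,j\}$. A given $\alpha_{ki}$ appears in the last sum once for each $j\notin\{i,k\}$, that is, $m-1$ times. By (2),

$$2\,\mathrm{ch}_2(X)\cdot\Gamma\le\Bigl(\frac{m-5}{4}-(m-1)\Bigr)\Delta(v)=-\frac{3m+1}{4}\,\Delta(v).\qquad∎$$

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** By (F3), $\mathrm{ch}_2(X)$ is positive on every nonzero effective 2-cycle. By (F1), there is a centered primitive collection $\{x_0,\dots,x_m\}$. Proposition 3 excludes $m<n$. Hence $m=n$, the cones $\sigma_0,\dots,\sigma_n$ cover $N_{\mathbb R}$, and $X\cong\mathbb P^n$. ∎

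**Proof of Theorem B(1).** If $m=n$, then $X\cong\mathbb P^n$ and the claim is clear. Let $m<n$.

Since $\mathrm{ch}_2(X)$ is nef, Proposition 3 gives $\Delta(v)=0$ whenever $v$ has primitive image in $N/(N\cap H)$. By Lemma 1, all $d_{ij}(v)$ vanish for such $v$. By homogeneity and invariance under $H$, they vanish for all $v\in N$. Lemma 2 gives the disjointness, and (F2) gives a projective bundle

$$q\colon X=\mathbb P_Z(L_0\oplus\dots\oplus L_m)\to Z.$$

Triviality for $m\ge2$ is now Sato's result [S2], whose short proof we include. Let $C\subset Z$ be an invariant curve. On $q^{-1}(C)$, let $E_k$ be the restriction of $D_{x_k}$, and let $\Phi$ be a fibre. There are integers $b_k$ such that the class $E_k+b_k\Phi$ is independent of $k$. Relabel so that $b_0\le\dots\le b_m$.

On the surface $S=E_2\cap\dots\cap E_m$ we have $E_0E_1=0$, $E_k\Phi=1$ and $\Phi^2=0$. Therefore

$$E_k^2=\bigl(E_0+(b_0-b_k)\Phi\bigr)\bigl(E_1+(b_1-b_k)\Phi\bigr)=b_0+b_1-2b_k .$$

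The other $D_y$ restrict to multiples of $\Phi$ and have square zero. Hence

$$0\le2\,\mathrm{ch}_2(X)\cdot S=\sum_{k=2}^m(b_0+b_1-2b_k).$$

This forces all $b_k$ to be equal, so all $L_k$ have the same degree on $C$. A line bundle of degree zero on every invariant curve of a toric manifold is trivial. Thus the $L_k$ are all isomorphic, and $X\cong\mathbb P^m\times Z$. ∎

**Proof of Theorem B(2).** For $q\colon X=\mathbb P_Z(\mathcal O\oplus L)\to Z$, the relative Euler sequence gives, as in [dJS],

$$\mathrm{ch}_2(X)=q^*\bigl(\mathrm{ch}_2(Z)+\tfrac12c_1(L)^2\bigr).$$

Since $q$ has a section, $\mathrm{ch}_2(X)$ is nef exactly when the class in parentheses is nef. Products of projective spaces also have nef $\mathrm{ch}_2$.

It remains to show that if $\mathrm{ch}_2(X)$ is nef, then $X$ is a product of projective spaces or has the form $\mathbb P_Z(\mathcal O\oplus L)$. We use induction on the dimension. Apply (1) to a collection given by (F1). If $m=1$, we are done. Otherwise $X\cong\mathbb P^m\times Z$, and $\mathrm{ch}_2(Z)$ is nef by restriction. By induction $Z$ has one of the two forms, and each form is preserved by taking the product with $\mathbb P^m$. ∎

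## 6. Proof of Theorem C

Now $X$ is Fano, so $G$ is the vertex set of a polytope whose facets give the maximal cones of $\Sigma$. We identify a facet with its vertex set.

Let $F$ be a facet. Write $w=\sum_{v\in F}w_v\,v$, and call $\ell(w)=\sum_v w_v$ the *level* of $w$. Vertices outside $F$ have level at most $0$.

For $v\in F$, let $F^v=(F\setminus\{v\})\cup\{o(v)\}$ be the neighbouring facet. We call $o(v)$ the vertex *opposite* to $v$. Smoothness gives $o(v)_v=-1$, so the level of $w$ with respect to $F^v$ is

$$\ell(w)-\bigl(1-\ell(o(v))\bigr)w_v .$$

This is at most $0$ for every vertex $w\notin F^v$. Two standard facts follow, for any facet (see [Ni], [Ø], [AN]).

- **(a)** A vertex $w$ of level $0$ has $w_v<0$ if and only if $w=o(v)$, and then $w_v=-1$.
- **(b)** If a vertex $w\ne o(v)$ has level $-1$ and $w_v<0$, then $\ell(o(v))=0$ and $w_v=-1$.

We also use Øbro's lemma [Ø, Lemma 5], in the form stated in [AN].

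- **(c)** If $o(v)\ne o(v')$ both have level $0$, then no vertex $w$ of level $-1$ has $w_v=w_{v'}=-1$.

Choose $F$ special. Let $\eta_0$, $\eta_{-1}$ and $\eta_{\le-2}$ count the vertices of the indicated levels. The vertex sum has nonnegative level, so

$$\eta_{-1}+2\eta_{\le-2}\le n. \tag{8}$$

To each vertex $y$ of level $0$ attach the *block* $\beta(y)=\{v\in F: o(v)=y\}$. The blocks are disjoint, and they are nonempty by (a). As in [AN], let $A$ be the union of the one-element blocks, $B$ the union of the other blocks, and $C$ the rest of $F$. Then

$$2\eta_0\le2|A|+|B|. \tag{9}$$

We claim that

$$\eta_{-1}\le|B|+|C|. \tag{10}$$

At most $|C|$ vertices of level $-1$ are of the form $o(v)$. Let $w$ be any other vertex of level $-1$. By (b) and (c), its negative coordinates all equal $-1$, and their positions form a nonempty subset $R(w)$ of a single block $\beta=\beta(y)$. Assign $w$ to this block, and put $b=|\beta|$.

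*Case $b=1$.* Let $\beta=\{v\}$. Then $w=-v$, and $y=u-v$ for some $u\in F\setminus\{v\}$. Since $v+y=u$, the pair $\{v,y\}$ is a primitive collection. It meets the different, centered primitive collection $\{v,-v\}$, contradicting Theorem B(1). So no vertex is assigned to a one-element block.

*Case $b\ge2$.* Put $T(w)=\{u\in F:w_u<y_u\}$. On $\beta$ we have $w_u\ge-1=y_u$, and off $\beta$ we have $w_u\ge0$. Hence $T(w)$ is contained in $U=\{u:y_u>0\}$. Since $y$ has level $0$, (a) gives $|U|\le b$.

For $v\in R(w)$, the vertex $w$ has level $0$ with respect to $F^v$, and in that basis

$$w=y+\sum_{u\ne v}(w_u-y_u)\,u .$$

Apply (a) to $F^v$. For each $u\in T(w)$, it shows that $w_u-y_u=-1$ and that $w$ is the vertex opposite to $u$ in $F^v$. Thus any pair $(v,u)\in R(w)\times T(w)$ determines $w$. The rectangles $R(w)\times T(w)\subset\beta\times U$ are therefore pairwise disjoint.

We have $\sum_u(w_u-y_u)=-1$, and each $u\in\beta\setminus R(w)$ contributes at least $1$ to this sum. So $|T(w)|\ge b-|R(w)|+1$. Each rectangle then has at least $|R(w)|\,(b-|R(w)|+1)\ge b$ elements. As $|\beta\times U|\le b^2$, at most $b$ vertices are assigned to $\beta$. This proves (10).

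Adding (8), (9) and (10) gives

$$2\rho(X)=2(\eta_0+\eta_{-1}+\eta_{\le-2})\le n+2|A|+2|B|+|C|\le3n.\qquad∎$$
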